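# Two Tokens on Trees: The Complexity of Recognising Guidable Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

A nondeterministic tree automaton is guidable if it simulates every automaton whose language it contains. Guidability (Colcombet and Löding, 2008) is the counterpart on trees of history-determinism. It has been known to be decidable since 2009, by a procedure that takes doubly exponential time. On words, the 2-token theorem (Lehtinen and Prakash, 2025) gives a polynomial-time procedure for each fixed parity index.

We settle whether such a procedure exists on trees: it does not, because guidability is EXPTIME-hard already for coBüchi automata. We prove a matching upper bound for all parity automata over thin trees, that is, trees with countably many branches. Below the coBüchi condition, two tokens still suffice. We define a 2-token game on trees and show that it characterises guidability for weak automata over thin trees, and for safety and reachability automata over arbitrary trees. In particular, guidability of automata over finite trees is in PTIME. For parity automata over arbitrary infinite trees, a gap between EXPTIME and 2EXPTIME remains.

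# 1 Introduction

Tree automata underlie the decidability of monadic second-order logic on the binary tree [Rab69], as well as many algorithms for verification and synthesis. Their nondeterminism cannot be removed: a top-down deterministic automaton cannot even check that some node carries a given letter. Nondeterminism is also expensive, since language inclusion is **EXPTIME**-complete already over finite trees [Sei90].

Guidable automata, introduced by Colcombet and Löding [CL08], offer a compromise. An automaton $\mathcal A$ is guidable if, whenever $L(\mathcal B)\subseteq L(\mathcal A)$, accepting runs of $\mathcal B$ can be turned into accepting runs of $\mathcal A$ one transition at a time. Inclusion in a guidable automaton therefore reduces to a simulation game. Every regular tree language has a guidable automaton, and this has made the notion central to work on the parity index of tree languages [CL08, NS21]; see [KNPS26] for a recent account.

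How hard is it to recognise these automata? On words, guidability coincides with history-determinism [BHLP24]. Polynomial-time algorithms were found for coBüchi automata by Kuperberg and Skrzypczak [KS15], for Büchi automata by Bagnol and Kuperberg [BK18], and for every fixed index by Lehtinen and Prakash [LP25]. The last two rest on a game in which Eve has to compete with just two runs of the automaton. Without a bound on the index, the problem is **NP**-hard [Pra24].

On trees, Löding proved decidability [Löd09]. One builds a guidable automaton for $L(\mathcal A)$, of doubly exponential size, and checks that $\mathcal A$ simulates it. To our knowledge, no better upper bound has been published, even for finite trees, and no superpolynomial lower bound has been published for any fixed index.

Trees add a difficulty that words do not have. A transition of $\mathcal B$ describes a set of left subtrees and a set of right subtrees. A single transition of $\mathcal A$ must serve all their combinations.

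---

**Example 1.** *Consider the automaton for "some leaf of this finite tree is labelled $a$", which guesses a path to such a leaf. It is guidable. If every combination of a left subtree from $K_0$ and a right subtree from $K_1$ contains an $a$, then one of the two sets consists only of trees that contain an $a$, and the search can go that way.*

*Now consider the automaton for $\{f(a,c),f(b,c)\}$ that guesses at the root which of the two trees it is reading. It is not guidable. It cannot follow the deterministic automaton for this language, which does not distinguish $a$ from $b$ until it reaches the leaf.*

---

The second automaton can be repaired by merging its two root transitions. Our 2-token game asks Eve to perform such merges. We determine how far this test goes, and prove that no efficient test can work in general.

A tree is *thin* if it has countably many infinite branches [BIS13]. Finite trees are thin, and so are infinite words, read as combs.

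**The Guidability Theorem.**

1. *Let $\mathcal A$ be a weak automaton that accepts only thin trees, or any safety or reachability automaton. Then $\mathcal A$ is guidable if and only if Eve wins the 2-token game on $\mathcal A$. Guidability is therefore in **P** for these automata, which include all automata over finite trees.*
2. *Guidability is **EXPTIME**-complete for parity automata that accept only thin trees. Hardness holds already for coBüchi automata, and also holds over full infinite binary trees.*

Two ideas come from the word case. The passage from two tokens to any number is due to Bagnol and Kuperberg. From Lehtinen and Prakash we take the use of transitivity and finiteness to reach states from which Eve wins the token game afresh. The operation that merges two transitions is the consensus operation of Boolean minimisation [Qui55]. One of the tests in our exponential algorithm is inspired by the lookahead games of Acharya, Jurdziński and Prakash [AJP24].

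# 2 Guidable Automata and Token Games

**Trees.** An alphabet $\Sigma$ consists of *leaf letters* and *binary letters*. In a tree, a node with a leaf letter has no children. A node with a binary letter has a child in each of the directions $0$ and $1$. Trees may be finite or infinite. A tree is *regular* if it has finitely many distinct subtrees.

**Automata.** A parity automaton $\mathcal A$ has a set $Q$ of states, each with a priority, an initial state $\iota$, and a set $\Delta$ of transitions. A transition has a source and a letter. A transition $\delta$ on a binary letter also has two targets $(\delta_0,\delta_1)$.

A run labels a tree by states consistently with $\Delta$. It is accepting if, on every infinite branch, the least priority seen infinitely often is even. We write $L(q)$ for the set of trees accepted from $q$, and $L(\mathcal A)=L(\iota)$. A state is *productive* if its language is nonempty. A transition is *live* if all its targets are productive.

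A *coBüchi* automaton has priorities in $\{1,2\}$. It is *weak* if mutually reachable states have equal priorities. Three kinds of weak automata will be singled out:

- automata *over finite trees*, with all priorities $1$;
- *safety* automata, with all priorities $2$;
- *reachability* automata, whose only state of priority $2$ is a sink $\top$ that accepts every tree.

**Simulation.** Let $b$ and $q$ be states of two automata. A round of the *simulation game* from $(b,q)$ goes as follows.

1. Adam picks a live transition $\beta$ from $b$.
2. Eve picks a transition $\delta$ from $q$ on the same letter.
3. If the letter is a leaf letter, Eve wins. Otherwise Adam picks a direction $d$, and the play moves to $(\beta_d,\delta_d)$.

A player who cannot move loses. Eve wins an infinite play if her sequence of states is accepting or Adam's is rejecting. We write $b\preceq q$ if she has a winning strategy, and $b\equiv q$ if also $q\preceq b$. An automaton simulates another if this holds for their initial states.

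**Definition 2.1.** *An automaton $\mathcal A$ is guidable if it simulates every parity automaton $\mathcal B$ with $L(\mathcal B)\subseteq L(\mathcal A)$.*

The automata in this definition are finite. In proofs we also allow infinite ones. In particular, we regard a tree $t$ as the initial state of a safety automaton whose states are its subtrees.

**Lemma 2.2.**

1. *If $b\preceq q$, then $L(b)\subseteq L(q)$. The converse holds if $b$ is a tree, or if the automaton of $q$ is deterministic.*
2. *We have $b\preceq q$ if and only if every live transition $\beta$ from $b$ is answered by a transition $\delta$ from $q$, on the same letter, with $\beta_d\preceq\delta_d$ for all targets.*
3. *The relation $\preceq$ is reflexive and transitive.*

*Proof.* For (1), apply Eve's strategy along every branch of an accepting run from $b$. If $b$ is a tree, Eve wins by following an accepting run on it. In the deterministic case her moves are forced and preserve inclusion. An accepting path of Adam's extends to an accepted tree, because his transitions are live, and the unique run on that tree contains her path.

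Item (2) holds because the winning condition ignores finite prefixes. For (3), copy moves and compose strategies; the intermediate transitions are live by (1) and (2). □

We use this lemma without further mention.

**The 2-token game.** Let $\mathcal A$ be weak. Adam holds two tokens in $\mathcal A$, in one of three modes:

- in mode $\langle p\rangle$, both are at $p$ and have not yet split;
- in mode $p\vee p'$, he claims that one of them accepts the subtree;
- in mode $p\wedge p'$, he claims that both do.

**Definition 2.3.** *The automaton $\mathcal A^2$ has the states $\langle p\rangle$, $p\vee p'$ and $p\wedge p'$ for $p,p'\in Q$, and starts at $\langle\iota\rangle$. Below, $\delta$ and $\delta'$ range over transitions from $p$ and $p'$ on a common binary letter. The transitions of $\mathcal A^2$ on that letter have the following targets.*

1. *From $p\wedge p'$: the pair $(\delta_0\wedge\delta'_0,\ \delta_1\wedge\delta'_1)$.*
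2. *From $p\vee p'$: the two merges*
$$(\delta_0\vee\delta'_0,\ \delta_1\wedge\delta'_1)\quad\text{and}\quad(\delta_0\wedge\delta'_0,\ \delta_1\vee\delta'_1),$$
*and also $(\eta_0\wedge\eta_0,\ \eta_1\wedge\eta_1)$ for every transition $\eta$ from $p$ or from $p'$ on that letter.*
3. *From $\langle p\rangle$: the pair $(\langle\delta_0\rangle,\langle\delta_1\rangle)$, and every pair available from $p\vee p$.*

*A leaf letter can be read from $p\wedge p'$ if it can be read from both states, from $p\vee p'$ if it can be read from one of them, and from $\langle p\rangle$ if it can be read from $p$. The priority of $p\wedge p'$ is the smaller of the two priorities, that of $p\vee p'$ is the larger, and that of $\langle p\rangle$ is $1$.*

*The 2-token game on $\mathcal A$ is the simulation game from $(\langle\iota\rangle,\iota)$.*

**Standard results.** We use the following facts; see [GTW02].

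- Finite games whose winning condition is a Boolean combination of parity conditions are determined with finite memory. Parity games are positionally determined.
- A Rabin game of size $N$ with $k$ pairs can be solved in time $(Nk)^{O(k)}$ [EJ99]. A simulation game is a Rabin game, with linearly many pairs in the number of priorities.
- Regular tree languages are closed under Boolean operations, and each nonempty one contains a regular tree.
- An $n$-state parity word automaton has an equivalent deterministic one with $2^{\mathrm{poly}(n)}$ states and $\mathrm{poly}(n)$ priorities.
- The same bounds hold for making an alternating parity tree automaton nondeterministic [MS95]. Its emptiness can be decided in time exponential in its size and the arity of its trees.

# 3 Overview of Techniques

We first put counterexamples to guidability in a simple form, which we call a *template* (Section 5). A template fixes a letter at each node and offers finitely many options for each child. If all its trees are thin, then each node has a *main* direction, and a play can take only boundedly many steps in the other, *side*, direction.

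## 3.1 From two tokens to all trees

Call a productive state $g$ *settled* if $\langle g\rangle\preceq g$, so that Eve wins the 2-token game started at $g$. We show that every live transition from a settled state is dominated by one with settled targets. Eve can merge any two transitions whose targets on one side overlap. By repeating this, she finds one transition that serves an entire product of sets of subtrees, and she can do so again in the next round.

This proves the theorem for safety automata, and compactness extends it to reachability automata. For weak automata, we show that a thin counterexample would let us drive a path of $\mathcal A$ back and forth between the two priorities forever.

**Theorem 3.1.** *Let $\mathcal A$ be a safety automaton, a reachability automaton, or a weak automaton that accepts only thin trees. Then $\mathcal A$ is guidable if and only if Eve wins the 2-token game on $\mathcal A$.*

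## 3.2 Parity automata over thin trees

For parity automata we use two tests, each of exponential cost. The first says that Eve gains nothing from seeing the options of a template one step early. The second says that she can resolve her choices along a branch whose side subtrees are known. Together they allow her to survive one more side step, and we conclude by induction.

**Theorem 3.2.** *Guidability is in **EXPTIME** for parity automata that accept only thin trees.*

## 3.3 Why two tokens are not enough

Merging two transitions leaves two obligations on one side. Along an infinite branch, merges can recur and their obligations can accumulate. We construct a coBüchi automaton in which recurring merges accumulate the obligations of $n$ given automata. A counterexample to guidability then exists exactly when those automata accept a common tree.

**Theorem 3.3.** *Guidability is **EXPTIME**-hard for coBüchi automata that accept only thin trees, and for coBüchi automata over full infinite binary trees.*

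# 4 Applications and Concluding Remarks

The automaton $\mathcal A^2$ has polynomial size and two priorities. Its live transitions, and then the winner of the 2-token game, can be computed in polynomial time. Theorems 3.1 to 3.3 thus give the Guidability Theorem.

Since $\mathbf P\neq\mathbf{EXPTIME}$, the next consequence is unconditional.

**Corollary 4.1.** *No polynomial-time algorithm decides guidability of coBüchi tree automata. In particular, no game with a polynomial-time constructible arena and a fixed $\omega$-regular winning condition characterises it.*

Over finite trees, settled states also give a canonical form.

**Corollary 4.2.** *Given a guidable automaton over finite trees, an equivalent guidable automaton over finite trees with the fewest states can be computed in polynomial time.*

*Proof.* Let $L$ be its language, which we may assume nonempty. Define the *factors* of $L$ as follows. The language $L$ is a factor. If $K$ is a factor and $(K_0,K_1)$ is a maximal pair of nonempty sets with $a(K_0,K_1)\subseteq K$, then $K_0$ and $K_1$ are factors.

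Take any guidable automaton for $L$. By Lemma 6.4, applied to sets of trees, each factor is the language of a settled state, and its maximal pairs are given by transitions with settled targets. The automaton therefore has at least as many states as $L$ has factors.

Conversely, form an automaton whose states are the factors. Its binary transitions are the maximal pairs, and a factor reads the leaves that it contains. By induction on trees, each state $K$ accepts exactly $K$. This automaton is guidable: Eve maintains language inclusion by answering with a maximal pair, and Adam has no accepting infinite path.

Finally, settled states are guidable by Theorem 3.1, so inclusion between them is simulation. The factor automaton can thus be computed in polynomial time. □

We have not determined the complexity in every case. Our upper bound needs a main direction at each node. Over arbitrary trees, Adam may need to keep both directions available forever.

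**Open Problem 1.** *Is guidability in **EXPTIME** for all parity tree automata?*

**Open Problem 2.** *Is guidability in **P** for Büchi automata that accept only thin trees?*

# 5 Templates

A *template* is a finite set of nodes. Each node $y$ has a letter $\lambda(y)$. If that letter is binary, then $y$ also has two nonempty sets $y.0$ and $y.1$ of nodes, its *options*.

An *instance* of $y$ is a tree built from the root down, by writing $\lambda(y)$ and continuing in each direction $d$ with some option in $y.d$. The choices at different positions are independent. We write $L(y)$ for the set of instances of $y$, and $L(Y)=\bigcup_{y\in Y}L(y)$.

We read a template as a safety automaton whose states are the sets $\{y\}$ and $y.d$. A state $Y$ has, for each $y\in Y$, a transition on $\lambda(y)$, with targets $(y.0,y.1)$ if the letter is binary. We identify $y$ with $\{y\}$.

A round of the simulation game from $(y,q)$ then takes a simple form. Eve picks a transition $\delta$ on $\lambda(y)$. Adam picks a direction $d$ and an option $y'\in y.d$, and the play moves to $(y',\delta_d)$.

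**Lemma 5.1.** *If $\mathcal A$ is not guidable, then there is a template with a node $x$ such that $L(x)\subseteq L(\mathcal A)$ and $x\not\preceq\iota$.*

*Proof.* Let $L(\mathcal B)\subseteq L(\mathcal A)$, and let $\tau$ be a finite-memory winning strategy for Adam in the simulation game. For each productive state $b$ of $\mathcal B$, fix a regular tree $t_b\in L(b)$. The subtrees of these trees are nodes of our template, with one option in each direction.

The remaining nodes are the triples $z=(b,q,m)$ of a position and a memory state that occur at the start of a round under $\tau$. Let $x$ be the initial triple. If $\tau$ picks $\beta$ at $z$, then $\lambda(z)$ is the letter of $\beta$. If this letter is binary, then $z.d$ consists of $t_{\beta_d}$ and all triples reached when $\tau$ responds to some answer of Eve's with direction $d$.

Every instance of $x$ carries a run of $\mathcal B$, given by the first components of the triples and by accepting runs on the trees $t_b$. An infinite branch that stays among the triples is a play won by Adam, so this run is accepting on it. Hence $L(x)\subseteq L(\mathcal B)$. Adam wins from $(x,\iota)$ by following $\tau$. □

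We always discard the nodes that are not reachable from $x$.

**Lemma 5.2.** *Suppose that all instances of $x$ are thin. Then every binary node $y$ has a direction in which no option can reach $y$.*

*Proof.* Otherwise, one can build an instance of $x$ in which $y$ occurs, and below which $y$ recurs in both directions, again and again. That instance has uncountably many branches. □

For such a template, fix one direction of this kind at each binary node. Call it the *side* direction $\mathsf s$, and call the other the *main* direction $\mathsf m$. We write $y.\mathsf m$, $y.\mathsf s$, $\delta_{\mathsf m}$ and $\delta_{\mathsf s}$, with directions taken at the current node. The number of side steps in a play is at most the number of nodes.

# 6 Merging Two Transitions at a Time

In this section and the next, $\mathcal A$ is weak. The priority is then eventually constant along every infinite path of $\mathcal A$.

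## 6.1 Properties of the 2-token game

**Lemma 6.1.** *Let $p,p'\in Q$.*

1. *$L(p\wedge p')\subseteq L(p)\cap L(p')$, $\ L(p\vee p')\subseteq L(p)\cup L(p')$, and $L(\langle p\rangle)\subseteq L(p)$.*
2. *$p\preceq\langle p\rangle$, $\ p\preceq p\vee p'$, and $p'\preceq p\vee p'$.*
3. *If $X\preceq p$ and $X\preceq p'$ for a state $X$ of any automaton, then $X\preceq p\wedge p'$.*

*Proof.* **(1)** An accepting run from $p\wedge p'$ projects to two accepting runs.

In an accepting run from $p\vee p'$, the nodes in mode $\vee$ form a path. Every subtree hanging off this path is accepted from the states of both tokens. If the path is finite, then one token accepts the subtree at its last node, and hence accepts the whole tree. If it is infinite, then one token eventually has priority $2$ along it, and that token accepts the tree.

In an accepting run from $\langle p\rangle$, only finitely many nodes are in the unsplit mode, by König's lemma. The claim follows by induction on these nodes.

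**(2)** Eve answers each binary transition $\eta$ with $(\eta_0\wedge\eta_0,\eta_1\wedge\eta_1)$, and copies leaf transitions.

**(3)** Eve runs her two strategies side by side. □

By (1), $L(\mathcal A^2)\subseteq L(\mathcal A)$. So Eve wins the 2-token game on every guidable weak automaton, which is one direction of Theorem 3.1.

## 6.2 Settled states

Recall that a productive state $g$ is settled if $\langle g\rangle\preceq g$. A binary transition is *settled* if both its targets are. Throughout this subsection, $g$ is a settled state and $a$ is a binary letter.

**Lemma 6.2.** *For every live $a$-transition $\delta$ from $g$, there is a settled $a$-transition $\eta$ from $g$ with $\delta_0\preceq\eta_0$ and $\delta_1\preceq\eta_1$.*

*Proof.* Put $\delta^0=\delta$. Given the live transition $\delta^i$, the transition from $\langle g\rangle$ to $(\langle\delta^i_0\rangle,\langle\delta^i_1\rangle)$ is live. It is therefore answered by a live transition $\delta^{i+1}$ from $g$, and
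$$\delta^i_d\preceq\langle\delta^i_d\rangle\preceq\delta^{i+1}_d\qquad(d=0,1).$$
There are $i<j$ with $\delta^i=\delta^j$. Then $\langle\delta^i_d\rangle\preceq\delta^{i+1}_d\preceq\delta^j_d=\delta^i_d$, so we can take $\eta=\delta^i$. □

**Lemma 6.3.** *Let $\mathcal X$ be a nonempty family of productive states of any automata, and let $d$ be a direction. Let $D$ be the set of live $a$-transitions $\delta$ from $g$ such that $X\preceq\delta_{1-d}$ for all $X\in\mathcal X$. If $D$ is nonempty, then it contains a settled transition $\eta$ with $\delta_d\preceq\eta_d$ for all $\delta\in D$.*

*Proof.* Let $\delta,\delta'\in D$. The state $\langle g\rangle$ has a transition with target $\delta_d\vee\delta'_d$ in direction $d$, and target $\delta_{1-d}\wedge\delta'_{1-d}$ in the other direction. By Lemma 6.1, the first target simulates $\delta_d$ and $\delta'_d$, and the second simulates all of $\mathcal X$. In particular, the transition is live.

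Its answer from $g$ belongs to $D$, and dominates both $\delta$ and $\delta'$ in direction $d$. As $D$ is finite, repeating this gives a transition that dominates all of $D$ in direction $d$. Apply Lemma 6.2 to it. □

We call such an $\eta$ *best for $\mathcal X$ in direction $d$*.

**Lemma 6.4.** *Let $\mathcal X_0$ and $\mathcal X_1$ be nonempty families of productive states. Suppose that each pair $(X_0,X_1)\in\mathcal X_0\times\mathcal X_1$ has an $a$-transition $\delta$ from $g$ with $X_0\preceq\delta_0$ and $X_1\preceq\delta_1$. Then one settled $a$-transition from $g$ serves all pairs.*

*Proof.* Fix $X_0\in\mathcal X_0$, and take a transition that is best for $\{X_0\}$ in direction $1$. Its left target simulates $X_0$, and its right target simulates all of $\mathcal X_1$. A transition that is best for $\mathcal X_1$ in direction $0$ therefore exists, and its left target simulates every $X_0$. □

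Taking the families of trees $L(y.0)$ and $L(y.1)$ gives the following.

**Corollary 6.5.** *Let $y$ be a binary template node with $L(y)\subseteq L(g)$. Then $g$ has a settled transition $\eta$ on $\lambda(y)$ such that $L(y.d)\subseteq L(\eta_d)$ for both $d$.*

The remaining direction of Theorem 3.1 is trivial if $L(\mathcal A)$ is empty. Otherwise, $\iota$ is settled whenever Eve wins the 2-token game. By Lemma 5.1, it then suffices to prove, for template nodes $y$, that

$$g\text{ is settled and }L(y)\subseteq L(g)\quad\Longrightarrow\quad y\preceq g.\tag{$*$}$$

This is immediate when $y$ has a leaf letter.

## 6.3 Safety and reachability automata

**Lemma 6.6.** *The implication $(*)$ holds for safety automata and for reachability automata.*

*Proof.* In a safety automaton, Eve applies Corollary 6.5 in every round. She is never stuck, so she wins.

Now let $\mathcal A$ be a reachability automaton. For a tree $t$, let $t|k$ be the initial state of the automaton that reads the nodes of $t$ at depths below $k$, and is in $\top$ at depth $k$.

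By König's lemma, an accepting run from $g$ on $t$ is in $\top$ at all nodes of some depth $k$, if there are any. Then $t|k\preceq g$. The same holds for every larger $k$, and for every tree that agrees with $t$ at depths below $k$. The set $L(y)$ is compact, so one value of $k$ works for all $t\in L(y)$.

We show by induction on $k$ that, for all $y$ and all settled $g$, if $t|k\preceq g$ for every $t\in L(y)$, then $y\preceq g$. For $k=0$ we have $y\preceq\top\preceq g$. For $k>0$, the case of a leaf is immediate. If $y$ is binary, apply Lemma 6.4 to the families
$$\mathcal X_d=\{\,s|(k-1)\ :\ s\in L(y.d)\,\}.$$
This gives a settled transition $\eta$. By induction, $\eta_d$ simulates every option in $y.d$, and so $y\preceq g$. □

# 7 Weak Automata over Thin Trees

The next lemma completes the proof of Theorem 3.1.

**Lemma 7.1.** *The implication $(*)$ holds for every weak automaton and every template whose instances are all thin.*

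*Proof.* We use induction on the strongly connected components of the template. Let $C$ be a component, and assume $(*)$ for all nodes outside $C$ that are reachable from $C$. This covers all side options of nodes in $C$.

Call $(y,g)$ *bad* if $y$ is reachable from $C$ and the pair violates $(*)$. Then $y$ belongs to $C$ and is binary. A *configuration* is a triple $(y,g,r)$ in which $(y,g)$ is bad and $r\in Q$ satisfies $r\equiv g$. Every bad pair gives a configuration $(y,g,g)$.

**Claim 1.** *For every configuration $(y,g,r)$ there is a configuration $(y',g',r')$ in which $r'$ is reachable from $r$ and has priority $1$.*

Let $\zeta$ be the settled transition given by Corollary 6.5. By the induction hypothesis, $\zeta_{\mathsf s}$ simulates all options in $y.\mathsf s$. So there is a transition $\eta$ from $g$ that is best for the family $y.\mathsf s$ in the main direction. Since $\zeta_{\mathsf m}\preceq\eta_{\mathsf m}$, we have $L(y.\mathsf m)\subseteq L(\eta_{\mathsf m})$.

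As $g\preceq r$, some transition $\rho$ from $r$ answers $\eta$. As $r\preceq g$, some transition from $g$ answers $\rho$. The side target of this last transition again simulates all of $y.\mathsf s$, so its main target is simulated by $\eta_{\mathsf m}$. Hence $\rho_{\mathsf m}\equiv\eta_{\mathsf m}$.

Adam wins the simulation game from $(y,r)$. Fix a winning strategy for him, and let Eve play $\rho$. She wins from every position on the side, so he moves to some $(y',\rho_{\mathsf m})$ with $y'\in y.\mathsf m$. He still wins from there, so $(y',\eta_{\mathsf m},\rho_{\mathsf m})$ is a configuration.

Repeating this against the same strategy gives an infinite play through configurations. Adam wins this play, so Eve's state has priority $1$ at some point. This proves Claim 1.

**Claim 2.** *For every configuration $(y,g,r)$ there is a configuration $(y',g',r')$ in which $r'$ is reachable from $r$ and has priority $2$.*

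We first build bad pairs $(y_i,g_i)$, starting from $(y_0,g_0)=(y,g)$. Given $(y_i,g_i)$, there are an option $y_{i+1}\in y_i.\mathsf m$ and a tree $s_i\in L(y_i.\mathsf s)$ such that

$$\text{no transition }\delta\text{ from }g_i\text{ on }\lambda(y_i)\text{ has both }y_{i+1}\preceq\delta_{\mathsf m}\text{ and }s_i\preceq\delta_{\mathsf s}.\tag{1}$$

Otherwise, Lemma 6.4 would give a settled transition whose main target simulates all of $y_i.\mathsf m$ and whose side target accepts all of $L(y_i.\mathsf s)$. By the induction hypothesis, its side target would simulate all of $y_i.\mathsf s$. This would give $y_i\preceq g_i$.

The transition of Corollary 6.5 accepts $s_i$ on the side. So there is a transition $\eta^i$ from $g_i$ that is best for $\{s_i\}$ in the main direction. Put $g_{i+1}=\eta^i_{\mathsf m}$. This state is settled, it accepts all of $L(y_{i+1})$, and by (1) it does not simulate $y_{i+1}$. Thus $(y_{i+1},g_{i+1})$ is bad.

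The nodes $y_i$ and the trees $s_i$ form an instance of $y$, which is accepted from $g$. Let $\delta^0,\delta^1,\dots$ be the transitions of an accepting run along its main branch.

In the simulation game from $(\langle g\rangle,r)$, let Adam always go in the main direction. In round $i$, let him play the merge with main target $\delta^i_{\mathsf m}\vee\eta^i_{\mathsf m}$ and side target $\delta^i_{\mathsf s}\wedge\eta^i_{\mathsf s}$. These transitions are live, since the main target simulates $g_{i+1}$ and the side target accepts $s_i$. His path is accepting because that of his first token is.

Since $\langle g\rangle\preceq g\preceq r$, Eve has a winning strategy. It answers with transitions $\rho^i$ along an accepting path $r=r_0,r_1,\dots$. In particular, some $r_i$ has priority $2$.

It remains to check that $r_i\equiv g_i$ for all $i$. We have
$$g_{i+1}\preceq\delta^i_{\mathsf m}\vee g_{i+1}\preceq r_{i+1}.$$
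Conversely, suppose $r_i\preceq g_i$. Then $\rho^i$ is answered by a transition from $g_i$ whose side target accepts $s_i$. The choice of $\eta^i$ gives $r_{i+1}\preceq g_{i+1}$. So every $(y_i,g_i,r_i)$ is a configuration, which proves Claim 2.

If a bad pair existed, alternating the two claims would produce a path of $\mathcal A$ on which both priorities occur infinitely often. A weak automaton has no such path. □

# 8 Climbing One Side Step at a Time

We now prove the exponential upper bound.

**Theorem 3.2.** *Guidability is in **EXPTIME** for parity automata that accept only thin trees.*

Let $\mathcal A$ be a parity automaton. We may assume that its priorities are at most $|Q|+1$. The *type* of a tree is the set of states of $\mathcal A$ that accept it.

## 8.1 The lookahead test

A template has a second reading as a safety automaton, in which options are chosen one step early. Its states are the symbols $y^\uparrow$. A binary node $y$ gives a transition on $\lambda(y)$ from $y^\uparrow$ to $(y_0^\uparrow,y_1^\uparrow)$ for all $y_0\in y.0$ and $y_1\in y.1$. A leaf node reads its letter. Clearly $L(y^\uparrow)=L(y)$.

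We say that $\mathcal A$ *passes the lookahead test* if $x^\uparrow\preceq\iota$ implies $x\preceq\iota$, for every node $x$ of every template. Every guidable automaton passes it.

**Lemma 8.1.** *The lookahead test can be decided in exponential time.*

*Proof.* Suppose that $x^\uparrow\preceq\iota$ and $x\not\preceq\iota$. We first reduce the number of options to at most $m=|\Delta|+1$ in each direction.

Fix a positional winning strategy for Adam from $(x,\iota)$, and fix a default option $y_d\in y.d$ for all binary $y$ and all $d$. Form a new template. Its nodes are the positions $(y,q)$ reached under this strategy, together with the pairs $(y,\bot)$. Both kinds carry the letter $\lambda(y)$.

In direction $d$, both kinds have the option $(y_d,\bot)$. The node $(y,q)$ also has as options the positions to which Adam moves in direction $d$, at most one for each answer of Eve's. Adam still wins on the new template. Eve still wins on its early reading, by projecting onto the first component.

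Repeating options if necessary, we can unfold such a template into a $2m$-ary tree with directions $(d,i)\in\{0,1\}\times\{1,\dots,m\}$. Children of leaf letters are ignored. Consider two alternating automata on these trees, with the states and priorities of $\mathcal A$. In state $q$, on a binary letter, their transition conditions are
$$\bigwedge_{i,j}\ \bigvee_\delta\ \big((0,i),\delta_0\big)\wedge\big((1,j),\delta_1\big)
\qquad\text{and}\qquad
\bigvee_\delta\ \bigwedge_{d,i}\ \big((d,i),\delta_d\big),$$
where $\delta$ ranges over the transitions from $q$ on that letter. On a leaf letter, both check that $q$ can read it.

The first automaton expresses $x^\uparrow\preceq\iota$, and the second expresses $x\preceq\iota$. Every regular tree is the unfolding of a template. So the test fails exactly when the conjunction of the first automaton with the dual of the second is nonempty. This alternating automaton has polynomial size and arity. □

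## 8.2 The branch test

For each $S\subseteq Q$, let $I_S$ be the initial state of a nondeterministic parity automaton for $\bigcap_{q\in S}L(q)$.

For each $q\in Q$, define a word automaton $\mathcal P_q$. It has the states and priorities of $\mathcal A$, plus an accepting sink, and it starts at $q$. It reads two kinds of letters.

- On $(a,d,S)$, with $a$ binary, it may move from $p$ to $\delta_d$ for any $a$-transition $\delta$ from $p$ with $\delta_{1-d}\in S$.
- On a leaf letter that $p$ can read in $\mathcal A$, it moves from $p$ to the sink.

Describe a branch of a tree by its letters, its directions and the types of the subtrees hanging off it. If the branch ends in a leaf, repeat that leaf letter forever. Then $\mathcal P_q$ accepts the description exactly when the tree belongs to $L(q)$.

Let $\mathcal D_q$ be a complete deterministic parity automaton equivalent to $\mathcal P_q$. We turn it into a tree automaton. A transition from $u$ to $u'$ on $(a,d,S)$ becomes an $a$-transition with target $u'$ in direction $d$ and target $I_S$ in the other direction. The state $u$ reads a leaf letter $a$ if $\mathcal D_q$ accepts $a^\omega$ from $u$.

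Let $\mathcal A^+$ be the disjoint union of $\mathcal A$ and all these tree automata, with initial state $\iota$. In addition, give each state $q$ of $\mathcal A$ a copy of the transitions of the initial state of $\mathcal D_q$. We say that $\mathcal A$ *passes the branch test* if it simulates $\mathcal A^+$.

**Lemma 8.2.** *Every guidable automaton passes the branch test, and the test can be decided in exponential time.*

*Proof.* Suppose that an accepting run of $\mathcal A^+$ switches from $q$ into $\mathcal D_q$ at some node. From there it follows a branch whose word is accepted by $\mathcal P_q$. Each subtree hanging off this branch is accepted from all states in the announced set $S$. So the subtree at the switch belongs to $L(q)$.

The switches form an antichain. Replacing the run below each of them gives an accepting run of $\mathcal A$. Hence $L(\mathcal A^+)\subseteq L(\mathcal A)$, which proves the first claim.

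The automaton $\mathcal A^+$ has exponential size and polynomially many priorities. Computing its live transitions and solving the simulation game therefore take exponential time. □

## 8.3 The induction step

Theorem 3.2 follows from Lemmas 5.1, 8.1 and 8.2, together with the next lemma.

**Lemma 8.3.** *Suppose that $\mathcal A$ passes both tests. If $L(x)\subseteq L(\mathcal A)$ and all instances of $x$ are thin, then $x\preceq\iota$.*

*Proof.* Let $G_j$ be the simulation game from $(x,\iota)$, stopped as soon as $j$ side steps have been taken. If it stops at $(y,q)$, then Eve wins exactly when $L(y)\subseteq L(q)$.

She wins $G_0$ by assumption. For large $j$, the game $G_j$ is the full simulation game. We show that if she wins $G_j$, then she wins $G_{j+1}$.

For each binary node $y$, choose a finite set $R_y\subseteq L(y.\mathsf s)$ of regular trees that contains a tree of every type occurring in $L(y.\mathsf s)$. This is possible because the trees of a given type in $L(y.\mathsf s)$ form a regular language.

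Form a new template from the subtrees of these trees and the pairs $(y,i)$ with $0\le i\le j$. We call $i$ the *level*. The node $(y,i)$ carries $\lambda(y)$, and has the following options if it is binary:

- its main options are the pairs $(y',i)$ with $y'\in y.\mathsf m$;
- if $i<j$, its side options are the pairs $(y',i+1)$ with $y'\in y.\mathsf s$;
- if $i=j$, its side options are the trees in $R_y$.

We claim that $\mathcal A^+$ simulates $(x,0)^\uparrow$. On levels below $j$, Eve stays in the copy of $\mathcal A$ and follows her strategy for $G_j$. She wins every play that does not reach level $j$.

Otherwise, the play arrives at $(y,j)$ with Eve in a state $q$ such that $L(y)\subseteq L(q)$. She now switches to $\mathcal D_q$. In each round at a binary node, Adam's transition names a side tree. She takes the transition of $\mathcal D_q$ for the current letter, the main direction, and the type $S$ of that tree.

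If Adam moves to the side, she follows an accepting run from $I_S$ on that tree. If he never does, then the branch and its side trees form an instance of $y$. That instance belongs to $L(q)$, so $\mathcal D_q$ accepts its description. Eve thus wins, whether the branch is infinite or ends in a leaf. This proves the claim.

The branch test now gives $(x,0)^\uparrow\preceq\iota$ in $\mathcal A$, and the lookahead test gives $(x,0)\preceq\iota$.

Eve uses the resulting strategy in $G_{j+1}$. Suppose that the last side step is taken at $y$, after she has played $\delta$. Since her strategy is winning, $\delta_{\mathsf s}$ accepts every tree in $R_y$. It therefore accepts every tree in $L(y.\mathsf s)$, and she wins. □

# 9 CoBüchi Automata

**Theorem 3.3.** *Guidability is **EXPTIME**-hard for coBüchi automata that accept only thin trees, and for coBüchi automata over full infinite binary trees.*

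Given top-down deterministic automata $\mathcal E_0,\dots,\mathcal E_{n-1}$ over finite trees, it is **EXPTIME**-complete to decide whether they accept a common tree [Sei94]. We construct in polynomial time a coBüchi automaton $\mathcal A$ that is guidable exactly when they do not. Indices are taken modulo $n$.

**The construction.** Add leaf letters $0$ and $1$, and binary letters $\bullet$ and $\#$. A *pair* is a tree $[c,t]=\bullet(c,t)$, where $c\in\{0,1\}$ is its *bit* and $t$ is a finite tree over the original alphabet.

Let $e_*$ be the initial state of a deterministic automaton for all pairs. Let $e_{i,c}$ be the initial state of a deterministic automaton for the pairs $[c,t]$ with $t\in L(\mathcal E_i)$. All states of these automata have priority $1$.

Besides these, $\mathcal A$ has an initial state $z$ of priority $1$, and states $i\in\mathbb Z_n$ of priority $2$. For all $i$ and $c$, their transitions are
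$$z\xrightarrow{\#}(i,\ e_*),\qquad i\xrightarrow{\#}(i+c,\ e_{i,c}),\qquad i\xrightarrow{\#}(z,\ e_*).$$
We call a transition of the last kind a *reset*.

Every accepted tree is a *comb*: its leftmost branch is labelled $\#^\omega$, and its right subtrees are pairs $[c_0,t_0],[c_1,t_1],\dots$. Combs are thin. Put $\sigma_k=c_0+\dots+c_{k-1}$. An accepting run is one with finitely many resets, so a comb is accepted if and only if

$$\text{for some offset }o\in\mathbb Z_n,\quad t_k\in L(\mathcal E_{o+\sigma_k})\text{ for all but finitely many }k.\tag{2}$$

**Lemma 9.1.** *If the automata $\mathcal E_i$ accept a common tree $t$, then $\mathcal A$ is not guidable.*

*Proof.* Let $\mathcal B$ have an initial state $b$ of priority $2$, with the transition $b\xrightarrow{\#}(b,e)$, where $e$ accepts exactly $[0,t]$ and $[1,t]$. By (2), $L(\mathcal B)\subseteq L(\mathcal A)$.

No state $e_{i,c}$ accepts both pairs. If Eve ever uses one of them, Adam goes right and wins. Otherwise he always goes left, and she resets infinitely often. □

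**Lemma 9.2.** *If the automata $\mathcal E_i$ accept no common tree, then $\mathcal A$ is guidable.*

*Proof.* Let $L(\mathcal B)\subseteq L(\mathcal A)$. Adam's transitions are live. So, as long as he goes left, his transition in round $k$ reads $\#$, and its right target accepts a nonempty set $K_k$ of pairs.

Call round $k$ *open* if both bits occur in $K_k$. Let $\hat c_k$ be $0$ if the round is open, and the only bit of $K_k$ otherwise. Put $\hat\sigma_k=\hat c_0+\dots+\hat c_{k-1}$.

Eve stores an offset $o$, initially $0$, and plays as follows in round $k$.

1. From $z$, she moves to $(o+\hat\sigma_{k+1},\ e_*)$.
2. From $i=o+\hat\sigma_k$, she moves to $(i+\hat c_k,\ e_{i,\hat c_k})$ if $K_k\subseteq L(e_{i,\hat c_k})$.
3. Otherwise she resets, and increases $o$ by one.

If Adam goes right, her state is deterministic and accepts all of $K_k$, so she wins.

Suppose that he always goes left and that his path is accepting. Then every choice of one pair from each $K_k$ gives a comb in $L(\mathcal B)$. We show that if Eve resets infinitely often, then one such choice violates (2). This contradicts $L(\mathcal B)\subseteq L(\mathcal A)$.

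**Case 1.** *Finitely many rounds are open.* In each round, choose a pair with bit $\hat c_k$, so that $\sigma_k=\hat\sigma_k$. When Eve resets from $i$ in a round that is not open, choose this pair with $t_k\notin L(\mathcal E_i)$. Her offset runs cyclically through $\mathbb Z_n$, so every offset fails infinitely often.

**Case 2.** *Infinitely many rounds are open.* Suppose that finitely many pairs have been chosen, and let $o$ be any offset. Pick a later round $k$ that is preceded by at least $n-1$ open rounds whose pairs are not yet chosen.

Choose any $[c_k,t_k]\in K_k$. Since there is no common tree, $t_k\notin L(\mathcal E_i)$ for some $i$. The bits of $n-1$ open rounds can add up to any residue. We can therefore choose the remaining earlier pairs so that $o+\sigma_k=i$. The offset $o$ then fails in round $k$. Repeat this, treating every offset infinitely often.

In both cases (2) fails. Hence Eve resets finitely often, and she wins. □

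These two lemmas prove Theorem 3.3 for thin trees, as **EXPTIME** is closed under complement.

For full infinite binary trees, make every leaf letter binary, and require both subtrees below it to be labelled entirely by a new padding letter. One deterministic state of priority $2$ checks this. The automata for pairs remain deterministic, so both proofs apply unchanged. This completes the proof of Theorem 3.3, and of the Guidability Theorem.
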